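# Lambek Grammars with Additives and Alternating Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the recognizing power of the Lambek calculus with additive connectives. Grammars with additive conjunction generate exactly the languages decidable in alternating linear time. Grammars with additive disjunction, with or without conjunction, generate exactly the languages of certain query games; this class lies between alternating time $n$ and $n\log n$. In each case one division and one additive suffice, and product, unit, brackets and empty antecedents add nothing. In particular, a fixed grammar can generate a PSPACE-complete language, which answers a question of Kuznetsov and Okhotin. We also prove, without any complexity assumption, that Lambek grammars with additives are strictly stronger than conjunctive and Boolean grammars.

## 1. Introduction

Throughout, languages consist of nonempty words.

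Pentus [16] proved that Lambek grammars generate only context-free languages. Kanazawa [8] extended this to the calculus with brackets, and Kuznetsov [11] to brackets together with the unit. Conversely, one division suffices for all context-free languages [2].

For the additive connectives $\wedge$ and $\vee$, the corresponding problem goes back to Kanazawa's 1992 paper [7]. He showed that grammars with $\wedge$ generate a class properly containing the finite intersections of context-free languages. The best previous lower bounds are due to Kuznetsov and Okhotin [12]. They showed that either additive suffices for all conjunctive languages, and hence for their images under letter-to-letter homomorphisms. These images all lie in NP and include an NP-complete language. This separates Lambek grammars with additives from conjunctive grammars if $\mathrm P\ne\mathrm{NP}$.

Kuznetsov and Okhotin [12, §10] ask for natural bounds on the class, whether it goes beyond these homomorphic images, and whether it contains a PSPACE-complete language. Derivability is known to be PSPACE-complete [9, 10], but there the types are part of the input, whereas a grammar has a fixed finite lexicon. For recent lower bounds on other extensions of Lambek grammars, see Moot [13].

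We determine the classes exactly. Write $\mathrm{ATIME}(t)$ for the languages accepted by multitape alternating Turing machines in time $O(t)$.

**Definition.** A *query game* consists of an integer $k\ge2$, a finite set $V$ with $|V|\ge 2$, and a predicate $R\in\mathrm{ATIME}(n)$, the *referee*. On input $w$, the board has $k|w|$ cells, all initially blank ($\bot$). Eve repeatedly chooses a blank cell, and Adam fills it with a symbol of $V$. Eve may stop at any time, and she wins if $R(w,\xi)$ holds for the current board $\xi$. The language of the game consists of the words on which Eve has a winning strategy. Let $\mathrm{QG}$ be the class of these languages.

Let $F\subseteq\{/,\backslash,\bullet,\mathbf 1,\Diamond,\Box,\wedge,\vee\}$ contain at least one division. An *$F$-grammar* uses only connectives from $F$. All results hold with and without Lambek's restriction on empty antecedents.

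**Theorem 1.** *If $\wedge\in F$ and $\vee\notin F$, then $F$-grammars generate exactly the languages in $\mathrm{ATIME}(n)$.*

**Theorem 2.** *If $\vee\in F$, then $F$-grammars generate exactly the languages in $\mathrm{QG}$. Moreover,*
$$\mathrm{ATIME}(n)\subseteq\mathrm{QG}\subseteq\mathrm{ATIME}(n\log n)\cap\mathrm{DTIME}(2^{O(n)}).$$

Together with the context-freeness theorems, this determines the recognizing power of every such $F$.

**Theorem 3.**

- **(a)** *Some $\{/,\wedge\}$-grammar, and some $\{/,\vee\}$-grammar, generates a PSPACE-complete language. Unless $\mathrm{NP}=\mathrm{PSPACE}$, this language is not a letter-to-letter image of a conjunctive language.*
- **(b)** *The class in Theorem 1 is closed under complement and contains all languages of Boolean grammars.*
- **(c)** *Unconditionally, some $\{/,\vee\}$-grammar generates a language that no Boolean grammar, and hence no conjunctive grammar, generates.*
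- **(d)** *$\mathrm{NSPACE}(\sqrt{n\log n})\subseteq\mathrm{QG}$.*

We do not decide whether $\mathrm{QG}=\mathrm{ATIME}(n)$. By (d), equality would give $\mathrm{NSPACE}(s)\subseteq\mathrm{DSPACE}(s^2/\log s)$ for $s=\sqrt{n\log n}$, improving the bound in Savitch's theorem [18].

## 2. Preliminaries

### The calculus

Types are built from primitive types with the connectives above. A *letter* is a type or one of the brackets $\langle$, $\rangle$. A *sequent* is $\Gamma\to C$, where $\Gamma$ is a well-bracketed string of letters and $C$ is a type. We use the standard cut-free calculus. Its axioms are $p\to p$ for primitive $p$, and $\to\mathbf 1$. Its right rules are

$$\frac{\Gamma A\to B}{\Gamma\to B/A}\qquad
\frac{A\,\Gamma\to B}{\Gamma\to A\backslash B}\qquad
\frac{\Gamma\to A\quad\Delta\to B}{\Gamma\Delta\to A\bullet B}\qquad
\frac{\Gamma\to A\quad\Gamma\to B}{\Gamma\to A\wedge B}$$

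$$\frac{\Gamma\to A_i}{\Gamma\to A_1\vee A_2}\qquad
\frac{\Gamma\to A}{\langle\Gamma\rangle\to\Diamond A}\qquad
\frac{\langle\Gamma\rangle\to A}{\Gamma\to\Box A}.$$

The rule $\vee L$ infers $\Gamma\,(A\vee B)\,\Delta\to C$ from $\Gamma A\Delta\to C$ and $\Gamma B\Delta\to C$. Every other left rule infers $\Gamma u\Delta\to C$ from the *main premise* $\Gamma v\Delta\to C$, where $u\rhd v$ is one of the following *steps*:

$$A_1\wedge A_2\rhd A_i,\qquad A\bullet B\rhd A\,B,\qquad \mathbf 1\rhd\varepsilon,\qquad \Diamond A\rhd\langle A\rangle,\qquad\langle\Box A\rangle\rhd A,$$
$$(B/A)\,\Pi\rhd B,\qquad \Pi\,(A\backslash B)\rhd B.$$

The two *division steps* also require the *side premise* $\Pi\to A$. Under *Lambek's restriction*, $\Gamma$ must be nonempty in $/R$ and $\backslash R$, and $\mathbf 1$ is not used. In either version, $A\to A$ is derivable for every $A$.

A grammar assigns finitely many types to each input symbol and has a target type $D$. It generates $a_1\dots a_n$ if there is a derivable $\Gamma\to D$ such that erasing the brackets of $\Gamma$ leaves $A_1\dots A_n$, with $A_i$ assigned to $a_i$.

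By induction on derivations, a derivable sequent has at most as many bracket pairs as occurrences of $\Diamond$ and $\Box$. So $\Gamma$ has $O(n)$ letters, and it has no brackets if the grammar has no modalities. Our proofs also apply if inserting brackets into $\Gamma$ is forbidden.

We write $|\Gamma|$ for the number of letters of $\Gamma$. The *weight* $\|\cdot\|$ of a type, string or sequent counts 1 for each occurrence of a primitive, unit, bracket or binary connective, and 3 for each modality. Every premise is lighter than its conclusion. For $\bullet R$ and division steps, the two premises together are lighter than the conclusion. Every step satisfies
$$|v|\le3,\qquad \|u\|-\|v\|\ge|u|\ge1.\tag{1}$$
For a fixed grammar, derivations contain only types from a finite set of subtypes, so letters have bounded weight.

Finally, $C/[A_1\dots A_m]$ abbreviates $(\cdots(C/A_m)/\cdots)/A_1$, which is $C$ if $m=0$.

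### Results used

**(F1)** $\mathrm{ATIME}(n)$ is closed under complement and contained in $\mathrm{DSPACE}(n)$, and $\bigcup_k\mathrm{ATIME}(n^k)=\mathrm{PSPACE}$ [5]. Logarithmic space is contained in $\mathrm{ATIME}(n)$: the usual midpoint recursion takes time $O(\log^2n)$, followed by one scan of the input.

**(F2)** Every language accepted in nondeterministic multitape linear time is the image, under a letter-to-letter homomorphism, of an intersection of three context-free languages (Book and Greibach [3]).

**(F3)** A multitape machine can simulate a tape with several heads in real time [6]. Hence it can operate a double-ended queue at constant cost per operation.

**(F4)** Alternating multitape machines can be simulated by alternating one-tape machines with constant-factor slowdown [15]. By the usual diagonalization, $\mathrm{ATIME}(n)\subsetneq\mathrm{ATIME}(t)$ for time-constructible $t$ with $t(n)/n\to\infty$.

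Since machines can be clocked, a time bound only requires that each accepted input have an accepting computation tree of that depth.

## 3. The upper bound without disjunction

A branch of a derivation has $O(n)$ inferences, but naming the position of each costs $\log n$ bits. We avoid this cost by postponing work in the middle of the antecedent until it is needed. The first lemma is a familiar reordering argument for shrinking rewriting systems (cf. [4]).

**Lemma 4.** *Suppose a sequence of steps rewrites $\Gamma$ to $\Gamma'$. A nondeterministic machine can perform the same steps, possibly in another order, and obtain $\Gamma'$ in time $O(1+\|\Gamma\|)$, not counting the verification of side premises.*

*Proof.* Call $|\alpha|$ the offset of the application $\alpha u\beta\rhd\alpha v\beta$. Among all ways of obtaining $\Gamma'$ with the same steps, choose one whose sequence of offsets is lexicographically least. After $\alpha u\beta\rhd\alpha v\beta$, the next left side cannot lie within $\alpha$, since the two steps could then be exchanged.

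Keep the string on two stacks, initially all on the right one. Shift letters to the left stack until the next left side $u$ is on top, pop $u$, and push $v$ onto the right stack. The chosen order ensures that no backward shift is needed. By (1) there are at most $\|\Gamma\|$ steps, so at most $4\|\Gamma\|$ letters ever appear. Each is handled a bounded number of times. ∎

**Proposition 5.** *Every grammar without $\vee$ generates a language in $\mathrm{ATIME}(n)$.*

*Proof.* Let $\rho$ be an axiom, an instance of a right rule, or an instance of a division step. Factor the antecedent of its conclusion as $\Lambda\Xi\Lambda'$, where the *core* $\Xi$ and the *core premises* are as follows.

| $\rho$ | Core | Core premises |
|---|---|---|
| axiom | empty | none |
| $/R$, $\backslash R$, $\wedge R$, $\Box R$ | the whole antecedent | all |
| $\Diamond R$ | the string inside the outer brackets | the premise |
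| $\bullet R$ | the antecedent of one chosen premise | that premise |
| division step | $\Pi$ | the side premise |

The antecedent of a core premise is $\Xi$ with at most one letter added at each end. Any other premise does not involve $\Xi$. Inspection of the rules gives
$$\|\text{conclusion}\|-\|\text{core premise}\|\ge1+|\Lambda\Lambda'|.\tag{2}$$

**The machine.** It guesses lexical types and $O(n)$ brackets, and then works in rounds. A round starts with $\Gamma\to C$, where $\Gamma$ is in a double-ended queue and $C$ is in the finite control.

1. A separate universal branch checks that $\Gamma$ is well bracketed and halts.
2. The machine removes a guessed prefix $\Gamma_1$ and suffix $\Gamma_2$, leaving $\Theta$. It rewrites them to $\Gamma_1'$ and $\Gamma_2'$ as in Lemma 4 and puts the results back. At each division step it branches universally: one branch continues, and the other starts a new round on the side premise.
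3. It guesses some $\rho$ as in the table with conclusion $\Gamma_1'\Theta\Gamma_2'\to C$, by removing $\Lambda$ and $\Lambda'$ from the queue. If $\rho$ is an axiom, it accepts. Otherwise it universally chooses a premise and starts a new round on it.

In part 3 the machine never reads the core, apart from testing whether it is empty. The bracketing of the premises is checked in the next round. By induction on weight, every accepted sequent is derivable.

**Claim.** *If $\Gamma\to C$ is derivable and has weight $N$, the guesses in a round can be made so that each branch either accepts in time $O(N)$, or reaches a derivable sequent of weight $N'<N$ in time $O(N-N')$.*

These bounds telescope along a branch, so the claim proves the proposition.

Fix a derivation of $\Gamma\to C$. Call a step *light* if it has no side premise or its side premise has weight at most $N/2$. From the root, follow main premises through light steps, until reaching an axiom or inference $\rho$ that is not a light step. The steps passed rewrite $\Gamma$ to the antecedent $\Lambda\Xi\Lambda'$ of the conclusion of $\rho$. If $\rho$ is $\bullet R$, choose a heaviest premise as core premise. In every case, a non-core premise of $\rho$ has weight at most $N/2$.

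An occurrence of a letter in $\Gamma$ *survives* if it is in the left side of none of these steps. If no survivor ends up in $\Xi$, put $\Gamma_1=\Gamma$ and $\Theta=\Gamma_2=\varepsilon$. Otherwise write $\Gamma=\Gamma_1\Theta\Gamma_2$, where $\Theta$ runs from the first to the last survivor ending up in $\Xi$. No step crosses a survivor, so the steps fall into three independent groups:
$$\Gamma_1\rhd^*\Gamma_1',\qquad\Theta\rhd^*\Theta',\qquad\Gamma_2\rhd^*\Gamma_2'.$$
Here $\Theta'$ is a factor of $\Xi$.

The machine performs only the first and third groups. It then uses the inference $\rho^*$ obtained from $\rho$ by putting $\Theta$ back in place of $\Theta'$ inside the core. This is an instance of the same rule, with the same $\Lambda$ and $\Lambda'$. Indeed, steps exchange well-bracketed factors, so undoing them preserves well-bracketedness, and $\Theta$ is empty only if $\Theta'$ is. Each core premise of $\rho^*$ follows from the corresponding premise of $\rho$ by the left rules of the middle group, so it is derivable. Non-core premises are unchanged.

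Every branch of the round takes time $O(N)$. This suffices for halting branches. It also suffices for side premises of light steps and for non-core premises, since then $N'\le N/2$.

Consider finally a core premise of $\rho^*$, of weight $N'$. It is reached in time $O(1+|\Gamma_1\Gamma_2|+|\Lambda\Lambda'|)$. Let $N^*$ be the weight of the conclusion of $\rho^*$. Each letter of $\Gamma_1\Gamma_2$ either is consumed by a step that was performed or survives into $\Lambda\Lambda'$. By (1) and (2),
$$|\Gamma_1\Gamma_2|\le(N-N^*)+|\Lambda\Lambda'|,\qquad 1+|\Lambda\Lambda'|\le N^*-N'.$$
So the time is $O(N-N')$. ∎

## 4. One division and one additive give alternating linear time

### Interpretations

To show that our grammars do not overgenerate, we use a form of noncommutative phase semantics [1]. Fix an alphabet of *tokens*. A *closure system* is a family of sets of token strings, called *closed*, with two properties. It is stable under arbitrary intersections, and $\{z:xzy\in Y\}$ is closed for every closed $Y$ and all strings $x,y$. The family of all sets is an example.

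Assign a closed set $[\![p]\!]$ to each primitive, and put
$$[\![B/A]\!]=\{x:x[\![A]\!]\subseteq[\![B]\!]\},\qquad[\![A\wedge B]\!]=[\![A]\!]\cap[\![B]\!].$$
Let $[\![A\vee B]\!]$ be the least closed superset of $[\![A]\!]\cup[\![B]\!]$. All these sets are closed.

**Lemma 6.** *If a sequent $A_1\dots A_n\to C$ over $\{/,\wedge,\vee\}$ is derivable, then $[\![A_1]\!]\cdots[\![A_n]\!]\subseteq[\![C]\!]$. Also,*
$$[\![C/(A\vee B)]\!]=[\![C/A]\!]\cap[\![C/B]\!].\tag{3}$$

*Proof.* If the closed set $\{z:xzy\in[\![C]\!]\}$ contains $[\![A]\!]$ and $[\![B]\!]$, it contains $[\![A\vee B]\!]$. This gives (3) and the soundness of $\vee L$. The other rules are sound directly from the definitions. ∎

### Sweep games

A *sweep game* has disjoint finite alphabets $\Sigma_0,\dots,\Sigma_r$, with $r\ge2$. Each $d\in\Sigma_j$ with $j<r$ has a nonempty family $M(d)$ of nonempty subsets of $\Sigma_{j+1}$. The last alphabet $\Sigma_r$ is the set of productions $Y\Rightarrow eY_1\dots Y_m$ of a context-free grammar in Greibach normal form, with start symbol $S$.

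Play starts from a word over $\Sigma_0$ and consists of $r$ left-to-right passes. At a symbol $d$, Eve chooses $X\in M(d)$, and Adam replaces $d$ by an element of $X$. Eve wins if the final word lists the productions of a complete leftmost derivation from $S$.

**Lemma 7.** *For every $K\subseteq\Sigma_0^+$ in $\mathrm{ATIME}(n)$, there is a sweep game in which Eve wins exactly the words of $K$.*

*Proof.* Take a machine for $K$ with binary choices that halts within $cn$ steps on every path. In each of the first $c$ passes, Eve and then Adam append one bit to each symbol. That is, $M(d)=\{\{d00,d01\},\{d10,d11\}\}$. These $cn$ pairs of bits determine a computation path: at time $t$, use Eve's $t$-th bit if the state is existential and Adam's if it is universal.

Let $K_0$ be the set of annotated words whose path accepts. Eve can force membership in $K_0$ exactly when the input is in $K$. The language $K_0$ is decidable in deterministic linear time. By (F2), $K_0=h(K_1\cap K_2\cap K_3)$ with $K_i$ context-free and $h$ letter-to-letter. Adding unused symbols makes $h$ surjective.

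Add three more passes. In the first, Eve replaces each symbol by an $h$-preimage. In the second, Adam attaches an index from $\{1,2,3\}$ to each symbol. Let $K'$ consist of the indexed words whose underlying word lies in $K_i$, where $i$ is the index of the first symbol. Then $K'$ is context-free, and a word is in $K_1\cap K_2\cap K_3$ exactly when all its indexings are in $K'$.

Take a Greibach grammar for $K'$, adding useless productions so that every terminal has one. In the last pass, Eve replaces each terminal by a production for that terminal. She can win this pass exactly when the word is in $K'$. ∎

### The types

Fix such a game for $K$. Take the nonterminals as primitives, add new primitives $q_0,\dots,q_{r-1}$, and put $q_r=S$. Each symbol $d$ gets types $T_d^\varphi$ for $\varphi\in\{0,1\}$. The flag $\varphi=1$ will mark the last position.

For a production $d=(Y\Rightarrow eY_1\dots Y_m)$, put $T_d^\varphi=Y/[Y_1\dots Y_m]$. For $d\in\Sigma_j$ with $j<r$, use one of the following two definitions throughout, according to the available additive:
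$$T_d^\varphi=\bigwedge_{X\in M(d)}\Big(q_j\Big/\bigwedge_{e\in X}\big(q_{j+\varphi}/T_e^\varphi\big)\Big)
\qquad\text{or}\qquad
T_d^\varphi=q_j\Big/\bigvee_{X\in M(d)}\Big(q_{j+\varphi}\Big/\bigvee_{e\in X}T_e^\varphi\Big).$$
Both make the antecedent behave as a queue. For nonempty $\Gamma$ and $X\in M(d)$, they give the derived rule
$$\frac{\Gamma\,T_e^\varphi\to q_{j+\varphi}\quad\text{for all }e\in X}{T_d^\varphi\,\Gamma\to q_j}.\tag{4}$$
For the first definition use $/R,\wedge R,/L,\wedge L$. For the second use $\vee L,/R,\vee R,/L$.

The *sweep tokens* are all the $d^\varphi$ and one extra token $*$. For a nonterminal $Y$, let $[\![Y]\!]$ consist of the strings of production tokens that, ignoring flags, list a complete leftmost derivation from $Y$. Let $[\![q_0]\!],\dots,[\![q_{r-1}]\!]$ be the least sets such that $*\in[\![q_0]\!]$ and, for $j<r$, $d\in\Sigma_j$ and $X\in M(d)$,
$$\big(y\,e^\varphi\in[\![q_{j+\varphi}]\!]\text{ for all }e\in X\big)\ \Longrightarrow\ d^\varphi y\in[\![q_j]\!].\tag{5}$$
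For $w=a_1\dots a_n$, write $\tilde w=a_1^0\dots a_{n-1}^0a_n^1$.

**Lemma 8.**

- **(a)** *If $w\in K$ and $n\ge2$, then $T_{a_1}^0\dots T_{a_{n-1}}^0T_{a_n}^1\to q_0$ is derivable under Lambek's restriction.*
- **(b)** *In any closure system, possibly with more tokens, in which the sets just assigned to primitives are closed, $d^\varphi\in[\![T_d^\varphi]\!]$.*
- **(c)** *If a string of flagged symbols of $\Sigma_0$ lies in $[\![q_0]\!]$, it equals $\tilde w$ for some $w\in K$.*

*Proof.* (a) Apply (4) backwards, following Eve's winning strategy. After each $n$ applications, the positions are again in their original order and the succedent has advanced from $q_j$ to $q_{j+1}$. At the end, the antecedent consists of the types of a leftmost derivation from $S$. It derives $S$ by $/L$, by induction on the derivation tree.

(b) This is clear for productions. Proceed by downward induction on $j$. By (3), for either definition it suffices to show, for $X\in M(d)$, that $d^\varphi y\in[\![q_j]\!]$ whenever $y\in\bigcap_{e\in X}[\![q_{j+\varphi}/T_e^\varphi]\!]$. This follows from the induction hypothesis and (5).

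(c) For $j<r$, every member of $[\![q_j]\!]$ other than $*$ arises from (5), and so begins with a token from $\Sigma_j$. Unfold (5), starting with the given string. If the first flag 1 occurs before the last position, we reach a member of $[\![q_1]\!]$ beginning with a token from $\Sigma_0$. If there is no flag 1, we reach a member of $[\![q_0]\!]$ beginning with a token from $\Sigma_1$. Both are impossible, so the string is some $\tilde w$. The sets $X$ supplied by unfolding (5) then form a winning strategy for Eve on $w$. ∎

**Proof of Theorem 1.** Given $K\in\mathrm{ATIME}(n)$, take the target $q_0$ and assign to each $a\in\Sigma_0$ the types $T_a^0,T_a^1$, in the version with $\wedge$. If the one-letter word $a$ is in $K$, also assign $q_0$ to $a$.

By Lemma 8(a), all of $K$ is generated. Conversely, suppose $w$ is generated. Apply Lemmas 6 and 8(b), with all sets closed, representing the lexical type $q_0$ by $*$. The resulting token string lies in $[\![q_0]\!]$. By induction on (5), the token $*$ occurs in no member of $[\![q_0]\!]$ except $*$ itself. So $w\in K$, either by the choice of lexicon or by Lemma 8(c).

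If the only available division is $\backslash$, take the mirror image of a grammar for the reversal of $K$. Proposition 5 gives the upper bound. ∎

## 5. One division and disjunction give all query games

With $\vee$, the prover can trigger a case distinction at any chosen place in the antecedent while keeping the whole context.

**Proposition 9.** *Every $L\in\mathrm{QG}$ is generated by a $\{/,\vee\}$-grammar.*

*Proof.* Let $(k,V,R)$ be a query game for $L\subseteq\Sigma^+$, and put $V_\bot=V\cup\{\bot\}$. Let $K$ consist of the words
$$(a_1,\xi_1)\dots(a_1,\xi_k)\,(a_2,\xi_{k+1})\dots(a_n,\xi_{kn})$$
for which $R(a_1\dots a_n,\xi)$ holds. Then $K\in\mathrm{ATIME}(n)$, and its words have length at least 2. Apply Section 4 to $K$, using the types with $\vee$.

Take new primitives $g,p,z$ and $p_v$ for $v\in V_\bot$. Introduce the following new tokens, each with a type. Here $a\in\Sigma$.

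| Token | Type |
|---|---|
| $v\in V_\bot$ | $O_v=p_v/p$ |
| $\mathsf b$ | $B=\big(\bigvee_{v\in V}O_v\big)/O_\bot$ |
| $\mathsf t$ | $H=z/B$ |
| $\mathsf c_a^\varphi$ | $\Big(p\big/\bigvee_{v\in V_\bot}\big(p_v/T_{(a,v)}^\varphi\big)\Big)\big/(H\vee z)$ |
| $\dashv$ | $p/q_0$ |
| $a^0$ | $g/(g/[\alpha_a^0])$ |
| $a^1$ | $g/(p/[\alpha_a^1])$ |

Inside types and sequents, a token stands for its type, and
$$\alpha_a^0=(\mathsf c_a^0\,\mathsf t\,\mathsf b\,\bot)^k,\qquad
\alpha_a^1=(\mathsf c_a^0\,\mathsf t\,\mathsf b\,\bot)^{k-1}\ \mathsf c_a^1\,\mathsf t\,\mathsf b\,\bot\,\dashv.$$
The grammar has target $g$. It assigns to $a$ the types of $a^0$ and $a^1$, and also $g$ if $a\in L$. For $w=a_1\dots a_n$, put $\alpha(w)=\alpha_{a_1}^0\dots\alpha_{a_{n-1}}^0\alpha_{a_n}^1$.

**Every word of $L$ is generated.** Let $w\in L$ with $|w|\ge2$. We build a derivation backwards, observing Lambek's restriction.

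Using $/L$ and $/R$, reduce $\tilde w\to g$ to $\alpha(w)\to p$. This antecedent has a block $\mathsf c_a^\varphi\,\mathsf t\,\mathsf b\,\bot$ for each cell of the board. Follow Eve's winning strategy. When she queries a cell, apply the step $B\,O_\bot\rhd\bigvee_{v\in V}O_v$ in its block, followed by $\vee L$. In the branch for Adam's answer $v$, the block becomes $\mathsf c_a^\varphi\,\mathsf t\,v$.

When Eve stops, read the blocks from left to right with the derived rule
$$\frac{\Gamma\,T_{(a,v)}^\varphi\to p}{\mathsf c_a^\varphi\,x\,v\,\Gamma\to p}\qquad(x\in\{\mathsf t,\mathsf{tb}\},\ v\in V_\bot).$$
To derive this rule, obtain $v\,\Gamma\to p_v/T_{(a,v)}^\varphi$ from the premise by $/L$ and $/R$. Then use $\vee R$, the derivable sequent $x\to H\vee z$, and $/L$ twice.

After the last block, $\dashv$ is in front, followed by the types of a flagged word of $K$. One application of $/L$ and Lemma 8(a) finish the derivation.

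**Only words of $L$ are generated.** Call a set $Y$ closed if, for all strings $x,y$,
$$\big(xvy\in Y\text{ for all }v\in V\big)\ \Longrightarrow\ x\,\mathsf b\,\bot\,y\in Y.$$
This is a closure system. Any set in which no token of $V$ occurs is closed, so Lemma 8(b) applies.

A *block* is now any string $\beta=\mathsf c_a^\varphi\,\mathsf t\,\mathsf b^i\,v$ with $i\ge0$ and $v\in V_\bot$. Its *output* is $o(\beta)=(a,v)^\varphi$. A *position* is a string $\beta_1\dots\beta_j\dashv y$, where $j\ge0$, the $\beta_i$ are blocks, and $y$ consists of sweep tokens. It is *final* if
$$y\,o(\beta_1)\dots o(\beta_j)\in[\![q_0]\!].$$
In a *move*, Eve chooses a factor $\mathsf b\bot$, and Adam replaces it by a token of $V$. A position is *winning* if Eve can force a final position in zero or more moves.

Add one more token $\omega$, and define
$$[\![p]\!]=\{\text{winning positions}\}\cup\{\omega\},\qquad[\![p_v]\!]=v[\![p]\!],\qquad[\![z]\!]=\{\mathsf{tb}\},$$
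$$[\![g]\!]=\{*\}\cup\{\tilde u\,y: u\in\Sigma^+,\ y\,\alpha(u)\in[\![p]\!]\}.$$

These sets are closed. For $[\![p]\!]$, this follows from the definition of winning. If $xv'y\in[\![p_v]\!]$ for all $v'\in V$, then $x$ is nonempty because $|V|\ge2$, and closedness reduces to that of $[\![p]\!]$. For $[\![g]\!]$, the prefix $\tilde u$ lies within $x$ and is the same for all $v'$, so closedness again reduces to that of $[\![p]\!]$.

Next we check that each token belongs to the interpretation of its type.

- *The tokens $v,\mathsf b,\mathsf t$.* Clearly $v\in[\![O_v]\!]$. If $x\in[\![O_v]\!]$, then $x\omega\in v[\![p]\!]$, which forces $x=v$, since no position contains $\omega$. So $[\![O_v]\!]=\{v\}$, and successively
$$\Big[\!\!\Big[\bigvee_{v\in V}O_v\Big]\!\!\Big]=V\cup\{\mathsf b\bot\},\quad[\![B]\!]=\{\mathsf b\},\quad[\![H]\!]=\{\mathsf t\},\quad[\![H\vee z]\!]=\{\mathsf t,\mathsf{tb}\}.$$
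- *The token $\mathsf c_a^\varphi$.* By (3), we need $\mathsf c_a^\varphi xy\in[\![p]\!]$ for $x\in\{\mathsf t,\mathsf{tb}\}$, $v\in V_\bot$ and $y\in[\![p_v/T^\varphi_{(a,v)}]\!]$. Lemma 8(b) gives $y\,(a,v)^\varphi\in v[\![p]\!]$. So $y=vy'$, where $y'(a,v)^\varphi$ is a winning position. The same strategy wins $\mathsf c_a^\varphi x\,v\,y'$, leaving its first block untouched.
- *The token $\dashv$.* If $y\in[\![q_0]\!]$, then $\dashv y$ is final.
- *The token $a^1$.* If $y\in[\![p/[\alpha_a^1]]\!]$, then $y\alpha_a^1\in[\![p]\!]$ by the preceding cases. Hence $a^1y\in[\![g]\!]$.
- *The token $a^0$.* If $y\in[\![g/[\alpha_a^0]]\!]$, then $y\alpha_a^0\in[\![g]\!]$. Thus $y=\tilde uy'$ with $y'\alpha_a^0\alpha(u)=y'\alpha(au)\in[\![p]\!]$. Hence $a^0y\in[\![g]\!]$.

Suppose $w$ is generated. Represent its lexical types by their tokens, using $*$ for $g$. By Lemma 6, the resulting string lies in $[\![g]\!]$. If it is $*$, then $w\in L$ by the choice of lexicon.

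Otherwise it is $\tilde uy$, where $y\alpha(u)$ is a winning position. No position begins with $*$, $a^0$ or $a^1$, so $y$ is empty and $u=w$. Moves from $\alpha(w)$ are exactly the moves of the query game. By Lemma 8(c), any final position reached represents a board accepted by $R$. Hence $w\in L$. ∎

## 6. The upper bound for the full calculus

We pass through a game that is easier to program. A *write-once game* has, on inputs $w$ of length $n$, a memory of $m=k_1n$ bits and $T=k_2n$ rounds, for positive integer constants $k_1,k_2$. It has a referee $R\in\mathrm{ATIME}(n)$.

Initially the memory is $x_0=0^m$. In round $t$, Eve chooses $x_t\ge x_{t-1}$, coordinatewise. She loses unless
$$R(w,b_1\dots b_{t-1},x_{t-1},x_t)$$
holds. Adam then announces a bit $b_t$. Eve wins if she survives all rounds.

A game may end early with a win for Eve: an extra bit records this, and the referee accepts all later rounds. Adam can choose among a bounded number of options by using several rounds.

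**Lemma 10.** *The language of a write-once game is in $\mathrm{QG}$.*

*Proof.* Use $V=\{0,1,!\}$, cells $P_i,Q_i$ for $i\le m$, and cells $A_t,E_t$ for $t\le T$.

On a board without "!", let $x$ record which $Q_i$ are filled and $x'$ which $P_i$ are filled. Let $b_s$ be the content of $A_s$, and let $t$ be least such that $E_t$ is blank. The *legal* queries of blank cells are as follows.

- If $A_t$ is blank, any $P_i$ is legal, and $A_t$ is legal provided $R(w,b_1\dots b_{t-1},x,x')$ holds.
- If $A_t$ is filled, $Q_i$ is legal provided $P_i$ is filled, and $E_t$ is legal provided $x=x'$.

Legal play without "!" simulates the write-once game. Eve chooses the new memory, Adam announces a bit, and Eve copies the new memory to the old one and ends the round.

The new referee accepts two kinds of boards:

- boards without "!" on which all $E_t$ are filled;
- boards with exactly one "!", if querying that cell is legal on the board obtained by blanking it.

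This predicate is in $\mathrm{ATIME}(n)$.

If Eve wins the write-once game, she plays legally and stops as soon as Adam writes "!". If Adam wins it, he answers legal queries with bits, following his strategy on the cells $A_t$. He answers the first illegal query, and every later query, with "!". The referee then accepts no board that arises. ∎

Write-once memory can simulate rewritable registers. The idea is due to Rivest and Shamir [17].

**Lemma 11.** *Let $T\ge1$ and $h=\lceil\log_2(4T)\rceil$. Fewer than $8T$ write-once bits implement an $h$-bit register that can be overwritten $T$ times and read in space $O(h)$.*

*Proof.* Index $2^h$ bits by $\mathbb F_2^h$. The value of the register is the sum of the indices of the bits that are set. To change it by $\delta\ne0$, set two unused bits with indices $u$ and $u+\delta$. There are $2^{h-1}\ge2T$ disjoint such pairs, and fewer than $2T$ bits have been used, so an unused pair exists. ∎

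With a bounded number of copies, we may give Eve a register of $O(\log n)$ bits that she can overwrite in every round. The referee sees its old and new values.

**Proposition 12.** *Every grammar over the full calculus generates a language in $\mathrm{QG}$.*

*Proof.* As in cyclic linear logic [19], represent $\Gamma\to C$ by the cyclic word $\Gamma\widehat C$, where the hat marks the succedent. In every rule, each premise arises from the conclusion by replacing the principal type with a lighter string and deleting some other letters:

- For a main premise, replace the principal type by the right side of the step. For $\vee L$, replace it by a disjunct.
- For a side premise $\Pi\to A$, replace it by $\widehat A$ and delete everything else except $\Pi$.
- For $/R$, $\backslash R$ and $\Box R$, use respectively
$$\widehat{B/A}\mapsto A\,\widehat B,\qquad\widehat{A\backslash B}\mapsto\widehat B\,A,\qquad\widehat{\Box A}\mapsto\ \rangle\,\widehat A\,\langle\,.$$
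- For the other right rules, replace it by the appropriate immediate subtype, with a hat.

Put the $O(n)$ letters of the initial sequent in separate *slots*, and perform each replacement within the slot of the principal type. A slot then always holds one of finitely many strings, and every change lowers its weight. Give each slot one memory bit for each possible content. Its current content is the lightest one whose bit is set.

In the first round, Eve writes a sequent for $w$, setting one bit per slot. The referee checks the lexical types, the target and the bracketing. In every round, Eve names in her register an axiom or inference whose conclusion is the current sequent. This takes a rule name and a bounded number of positions. If she names an axiom, she wins. Otherwise Adam's bit selects a premise, and in the next round she must update the slots to that premise as above.

All the referee's checks take logarithmic space. Choose the number of rounds to exceed the largest possible initial weight, which is $O(n)$. Then Eve has a winning strategy exactly when some sequent for $w$ is derivable. Apply Lemma 10. ∎

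**Proof of Theorem 2.** Propositions 9 and 12 give the characterization. If only $\backslash$ is available, use mirror images, since QG is closed under reversal.

A referee that ignores the board gives $\mathrm{ATIME}(n)\subseteq\mathrm{QG}$. Dynamic programming over the $2^{O(n)}$ boards gives the deterministic bound.

An alternating machine can play a query game by recording $O(n)$ pairs of a position and an answer. It then guesses the final board. Universally, it either runs the referee, or chooses one cell and checks that the cell was queried at most once and agrees with the record. This takes time $O(n\log n)$. ∎

## 7. Proof of Theorem 3

**Part (a).** By (F1), a polynomially padded PSPACE-complete language lies in $\mathrm{ATIME}(n)$. It is still PSPACE-complete, and Theorems 1 and 2 apply. Conjunctive languages are in P, so their letter-to-letter images are in NP.

**Parts (b) and (c).** Closure under complement follows from Theorem 1 and (F1).

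Boolean grammars extend conjunctive grammars with negation. We need only the following consequence of Okhotin's binary normal form [14]. For each Boolean language $L$ there are a finite set $\mathcal N$, an element $S\in\mathcal N$, and maps $\iota:\Sigma\to2^{\mathcal N}$ and $f:2^{\mathcal N\times\mathcal N}\to2^{\mathcal N}$ such that $a_1\dots a_N\in L$ exactly when $S\in\tau[0,N]$, where
$$\tau[i-1,i]=\iota(a_i),\qquad\tau[i,j]=f\Big(\bigcup_{i<l<j}\tau[i,l]\times\tau[l,j]\Big)\quad(j-i\ge2).$$

Put $\gamma(n)=\lceil\sqrt{\log_2(n+1)}\,\rceil$. For $|w|=n$, let $\mathrm{pad}(w)$ be $w$ followed by copies of a new symbol, up to length $n\gamma(n)$.

**Lemma 13.** *If $L$ is Boolean, then (i) $L\in\mathrm{ATIME}(n)$, and (ii) $\{w:\mathrm{pad}(w)\in L\}\in\mathrm{QG}$.*

*Proof.* For a block size $\ell$, let block $I$ consist of the indices $i\in\{0,\dots,N\}$ with $\lfloor i/\ell\rfloor=I$. Define a circuit with two kinds of gates. The value of each is a table indexed by pairs $i<j$, with $i$ in block $I$ and $j$ in block $J$.

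- For $I\le J$, gate $G(I,J)$ holds the sets $\tau[i,j]$.
- For $1\le r\le(J-I)/2$, gate $U(I,J,r)$ holds the unions of $\tau[i,l]\times\tau[l,j]$ over all $l$ in blocks $I+r,\dots,J-r$.

Gate $G(I,I)$ is computed from the word alone. For $I<J$, gate $G(I,J)$ is computed, in order of increasing $j-i$, from the word and the gates $G(I,I)$, $G(J,J)$ and $U(I,J,1)$. Gate $U(I,J,r)$ is computed from
$$U(I,J,r+1),\quad G(I,I+r),\quad G(I+r,J),\quad G(I,J-r),\quad G(J-r,J).$$
Nonexistent $U$-gates are omitted. Give $G(I,J)$ level $2(J-I)$, and give $U(I,J,r)$ level $2(J-I-r)+1$. Every gate has at most five inputs, all of lower level, and a value of $O(\ell^2)$ bits.

Eve claims a value for $G(0,\lfloor N/\ell\rfloor)$ in which $S\in\tau[0,N]$. At each gate she claims input values that yield her claimed value, and Adam chooses the input at which play continues. She wins on correctly justifying a gate without inputs. By induction on levels, she can defend a claim exactly when it is true.

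(i) Take $\ell=1$, so that values fit in the finite control. Keep four heads, on copies of the word, at positions $I$, $I+r$, $J-r$ and $J$, with $r=0$ at $G$-gates. Increasing $r$ takes constant time. Moving to $G(I',J')$ takes time $O(\delta)$, where $\delta=(J-I)-(J'-I')$. Since $\delta\ge r$, this also pays for the preceding increases of $r$. The total time is $O(N)$.

(ii) On input $w$ of length $n$, use the circuit for $\mathrm{pad}(w)$ with $\ell=\gamma(n)$. Its depth is at most $2n$, and its values have $O(\log n)$ bits. In a write-once game, Eve's register holds the current gate, its claimed value, and the claimed values of its inputs. The referee checks the gate, and checks consistency with the previous register value and Adam's choice. This takes logarithmic space. Apply Lemma 10. ∎

Lemma 13(i) and Theorem 1 complete (b).

For (c), use (F4) to choose $L_0\in\mathrm{ATIME}(n\gamma(n))\setminus\mathrm{ATIME}(n)$. Then $\mathrm{pad}(L_0)\in\mathrm{ATIME}(n)\subseteq\mathrm{QG}$. If $\mathrm{pad}(L_0)$ is not Boolean, it is the required language, by Theorem 2. If it is Boolean, then $L_0\in\mathrm{QG}$ by Lemma 13(ii), while $L_0$ is not Boolean by Lemma 13(i). In that case $L_0$ is the required language.

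**Part (d).** Put $s=\lceil\sqrt{n\log_2(n+1)}\,\rceil$. A nondeterministic machine using space $O(s)$ has configurations of $O(s)$ bits, including the input head position. Play Savitch's recursion [18] as a game. Eve starts with the initial configuration and an accepting one. In each round she supplies a midpoint, and Adam chooses one of the two halves. After $T=\Theta(s)$ rounds, the two remaining configurations must be equal or one step apart. For a suitable constant in $T$, Eve wins exactly when the machine accepts.

She needs to overwrite three configurations in each round. By Lemma 11, a register allowing $T$ writes stores $\Omega(\log n)$ bits in $O(s)$ write-once bits. So $O(s/\log n)$ registers suffice, and together they use $O(s^2/\log n)=O(n)$ bits. The referee needs only logarithmic space. Lemma 10 puts the language in QG. ∎
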